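\documentclass[10pt]{article}
\usepackage{geometry, enumerate, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\whA}{\widehat{A}}
\newcommand{\whB}{\widehat{B}}
\newcommand{\whD}{\widehat{D}}
\newcommand{\whF}{\widehat{F}}
\newcommand{\whK}{\widehat{K}}

\title{A Short Proof of the Classification of Int-decomposable Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

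\begin{document}
\maketitle

\begin{abstract}
\noindent Let $D$ be a Dedekind domain with finite residue rings and fraction field $K$, and let $A$ be a torsion-free $D$-algebra that is finitely generated as a module. One calls $A$ $\Int_K$-decomposable when its module $\Int(A)$ of integer-valued polynomials equals $\Int_K(A)\otimes_D A$. Peruginelli and Werner classified these algebras by their residue rings, by their completions, and, over number fields, as maximal orders in certain separable algebras. Their proof rests on Werner's earlier analysis of the null ideals of all the rings $A/P^jA$.

We prove the whole classification without that analysis. For necessity, we show that a nonzero radical in $A/PA$ would produce a nilpotent element of too large an index. For sufficiency, we show that every linear form on a completion of $A$ is built from left multiplications and automorphisms. Over number fields, a comparison of two zeta functions takes the place of the Tchebotarev Density Theorem.

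\medskip
\noindent MSC Primary 13F20 Secondary 16H10, 16P10
\end{abstract}

\section{Introduction}

Let $D$ be a commutative domain and $K$ its field of fractions. The polynomials over $K$ that map $D$ into itself make up the ring $\Int(D)$, for which see \cite{CaCh}. Frisch \cite{Fri}, Werner \cite{WerMat, Wer}, and others have studied what happens when the arguments, and possibly the coefficients, are taken from an algebra over $D$. Our subject grew out of the case of matrices.

\begin{Ex}\label{Frisch}
A polynomial $f$ with coefficients in $M_n(K)$ can be read as a matrix $(f_{ij})$ of polynomials over $K$. Frisch \cite[Thm. 7.2]{Fri} showed that $f$ maps $M_n(D)$ into itself exactly when every $f_{ij}$ does.
\end{Ex}

To ask which algebras behave in this way, let $A$ be a torsion-free $D$-algebra, and regard $K$ and $A$ as subrings of $B=K\otimes_D A$. The variable $X$ is central, and the value of $f=\sum_i c_iX^i\in B[X]$ at $x\in B$ is $f(x)=\sum_i c_ix^i$. Put
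\[
\Int(A)=\{f\in B[X]\mid f(A)\subseteq A\},\qquad \Int_K(A)=\Int(A)\cap K[X].
\]
We use the terminology of \cite{PW}.

\begin{Def}
A torsion-free $D$-algebra $A$ has \emph{standard assumptions} if $A\cap K=D$, and is of \emph{finite type} if it is a finitely generated $D$-module. It is \emph{$\Int_K$-decomposable} if the map
\[
\Phi:\Int_K(A)\otimes_D A\to\Int(A),\qquad g\otimes a\mapsto ga,
\]
is bijective.
\end{Def}

\emph{From now on, $D$ is a Dedekind domain with finite residue rings that is not a field, and $A$ is a $D$-algebra of finite type with standard assumptions.} Primes are nonzero, and $M_n(S)^t$ is the direct sum of $t$ copies of $M_n(S)$.

For free $A$, Werner \cite[Thm. 6.1]{Wer} proved that $\Int_K$-decomposability is equivalent to each residue ring $A/PA$ having the form $M_n(\F_q)^t$. Peruginelli and Werner removed the freeness hypothesis \cite[Thm. 2.10]{PW}. They also found equivalent conditions on the completions of $A$ \cite[Thm. 3.6]{PW} and on $B$ \cite[Thms. 4.2, 4.10]{PW}. When $D$ is the ring of integers of a number field, their classification says that $A$ is $\Int_K$-decomposable exactly when it is a maximal order in a direct sum of central simple algebras of equal degree over a single unramified Galois extension of $K$, all of them split at every finite place.

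The proof in \cite{PW} is the only one known to us. It takes as input Werner's theorem, his translation of the problem into one about the null ideals of the rings $A/P^jA$ for all $j$ \cite[Thm. 4.4]{Wer}, and his structure theorem for those rings \cite[Thm. 5.10]{Wer}. It then uses localization of $\Int(A)$, inverse limits of finite chain rings, and two consequences of the Tchebotarev Density Theorem.

The purpose of this paper is to prove the same four theorems with none of these ingredients. We quote only textbook facts, none of which concerns integer-valued polynomials or null ideals. Two observations do the work. The first is that if $as=s^2=0$, then $(a+s)^j=a^j+sa^{j-1}$. When $A$ is $\Int_K$-decomposable, this identity lets us use a nonzero radical in $A/PA$ to exceed the largest index of nilpotency, so the radical is zero. The second is that left multiplications and automorphisms, applied to coefficients, preserve integer-valued polynomials. One formula for the trace then yields every linear form, and so handles all powers of $P$ at once.

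Several of our ideas have earlier sources. Reduction to polynomials that vanish on a finite ring is the strategy of \cite{Wer}. Our description of that paper follows \cite{PW}, and individual steps below may have further counterparts there. Treating right multiplication by a unit through conjugation is Werner's device \cite[Thm. 1.2]{WerMat}, and multiplying on both sides by matrix units is the idea behind Example \ref{Frisch}. The scalar polynomials that vanish on $M_n(\F_q)$ were determined in \cite{BCL}. Arguments with nilpotent elements of largest index are familiar from rings of bounded index; see \cite{Han}. Lemmas \ref{lifting} and \ref{zeta} are classical in substance, and the proof of Theorem \ref{local} is a condensed form of the one in \cite{PW}.

In Section \ref{residue section} we determine the residue rings of an $\Int_K$-decomposable algebra. Section \ref{completion section} proves the converse, which gives the classification by residue rings and by completions (Theorem \ref{main}). In Section \ref{order section} we deduce the classification by maximal orders, first prime by prime (Theorem \ref{local}) and then over number fields (Theorem \ref{global}).

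\section{Int-decomposable Algebras via Residue Rings}\label{residue section}

We start by restating decomposability in terms of coordinates. A $D$-linear map $\varphi:A\to A$ extends $K$-linearly to $B$, and for $f=\sum_i c_iX^i\in B[X]$ we write $f^\varphi=\sum_i\varphi(c_i)X^i$. This applies in particular to a \emph{linear form}, that is, a $D$-linear map $\lambda:A\to D\subseteq A$; in that case $f^\lambda\in K[X]$.

Being finitely generated and torsion-free over a Dedekind domain, $A$ is projective. We may therefore fix finitely many $a_i\in A$ and linear forms $\lambda_i$ with
\begin{equation}\label{dual basis}
x=\sum_i\lambda_i(x)a_i\qquad\text{for all }x\in B.
\end{equation}

\begin{Lem}\label{criterion}
$A$ is $\Int_K$-decomposable if and only if $f^\lambda\in\Int_K(A)$ for every $f\in\Int(A)$ and every linear form $\lambda$.
\end{Lem}
\begin{proof}
Since $A$ is flat, $\Phi$ is a restriction of the isomorphism $K[X]\otimes_D A\to B[X]$. So only surjectivity is at issue.

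$(\Rightarrow)$ If $f=\sum_j g_jb_j$ with $g_j\in\Int_K(A)$ and $b_j\in A$, then $f^\lambda=\sum_j\lambda(b_j)g_j\in\Int_K(A)$.

$(\Leftarrow)$ By \eqref{dual basis}, $f=\sum_i f^{\lambda_i}a_i$, which lies in the image of $\Phi$.
\end{proof}

It is noted in \cite[Sec. 2]{PW} that $\Z[i]$ is not decomposable over $\Z$, because $(1+i)(X^2-X)$ vanishes on $\Z[i]/2\Z[i]$ while $X^2-X$ does not. We will see that obstructions of this simple kind are the only ones.

\begin{Def}
An algebra $R$ over a field $k$ has the \emph{cancellation property} if, for every $g\in k[X]$ and every nonzero $s\in R$,
\[
s\,g(x)=0\text{ for all }x\in R\quad\Longrightarrow\quad g(x)=0\text{ for all }x\in R.
\]
\end{Def}

\begin{Lem}\label{cancellation}
If $A$ is $\Int_K$-decomposable and $P$ is a prime of $D$, then the $D/P$-algebra $A/PA$ has the cancellation property.
\end{Lem}
\begin{proof}
Let $s\in A\setminus PA$ and $g\in D[X]$ satisfy $s\,g(x)\in PA$ for all $x\in A$. By \eqref{dual basis}, there is a linear form $\lambda$ with $\lambda(s)\notin P$. For each $c\in P^{-1}$ we have $csg\in\Int(A)$, and hence $c\lambda(s)g\in\Int_K(A)$ by Lemma \ref{criterion}. Thus, for $x\in A$, we have $P^{-1}\lambda(s)g(x)\subseteq A$, and so $\lambda(s)g(x)\in PA$. As $\lambda(s)$ is invertible modulo $P$, it follows that $g(x)\in PA$.
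\end{proof}

The next proposition is the main step of the paper.

\begin{Prop}\label{finite}
Let $R$ be a nonzero finite algebra over a finite field $k$. If $R$ has the cancellation property, then $R\cong M_n(\F_q)^t$ for some $n,t\geq1$ and some finite field $\F_q$.
\end{Prop}
\begin{proof}
We first show that $R$ is semisimple. Let $n\geq1$ be least such that $x^n=0$ for every nilpotent $x\in R$. Since $R$ is finite, there is $N\geq1$ such that $x^N$ is idempotent for every $x\in R$. Put
\[
g=X^{n-1}(1-X^N).
\]
There is a nilpotent $x$ with $x^{n-1}\neq0$ (we read $x^0$ as $1$). For this $x$ the element $1-x^N$ is a unit, so $g(x)\neq0$.

Suppose that the Jacobson radical of $R$ is nonzero, and let $I$ be minimal among the nonzero two-sided ideals inside it. The radical is nilpotent, so $I^2=0$. By the cancellation property, there is $b\in R$ with $Ig(b)\neq0$. Let $e$ be the idempotent $1-b^N$, and let $a=be$. Then $a^N=b^Ne=0$ and $g(b)=a^{n-1}e$. Hence $a$ is nilpotent and $Ia^{n-1}\neq0$.

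The right ideal $S=\{s\in I\mid as=0\}$ is nonzero because $a$ is nilpotent. So $RS=I$ by the minimality of $I$, and therefore some $s\in S$ has $sa^{n-1}\neq0$. From $as=s^2=0$ we get, by induction,
\[
(a+s)^j=a^j+sa^{j-1}\qquad(j\geq1).
\]
Since $a^n=0$, this gives $(a+s)^{n+1}=0$ and $(a+s)^n=sa^{n-1}\neq0$, contrary to the choice of $n$.

Thus $R$ is semisimple. By Wedderburn's theorems, $R=\bigoplus_{i=1}^t M_{n_i}(k_i)$, where $k_i$ is a field of finite degree $d_i$ over $k$. Fix $i$ and $j$, and let $h$ be the product of all monic irreducible polynomials in $k[X]$ of degree at most $n_id_i$. Each eigenvalue of a matrix in $M_{n_i}(k_i)$ is a root of $h$, so $h^{n_i}$ vanishes on $M_{n_i}(k_i)$ by the Cayley--Hamilton Theorem. Cancelling the identity element of this summand, we find that $h^{n_i}$ vanishes on $R$, and hence on $M_{n_j}(k_j)$.

Now $M_{n_j}(k_j)$ contains a Jordan block with minimal polynomial $X^{n_j}$. It also contains a field of degree $n_jd_j$ over $k$, and so an element whose minimal polynomial over $k$ is irreducible of that degree. Both minimal polynomials divide $h^{n_i}$, so $n_j\leq n_i$ and $n_jd_j\leq n_id_i$. By symmetry, $n_i=n_j$ and $d_i=d_j$.
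\end{proof}

\section{Completions and the Trace Form}\label{completion section}

In this section we prove that the condition just obtained is also sufficient. For a prime $P$ of $D$, let $\whD_P$ and $\whK_P$ be the $P$-adic completions of $D$ and $K$. The completions of $A$ and $B$ are $\whA_P=\whD_P\otimes_D A$ and $\whB_P=\whK_P\otimes_K B$. When $P$ is fixed we drop the subscript, write $k=D/P$, and let $\pi$ be a uniformizer of $\whD$. Then $\whA$ is free of finite rank over $\whD$, and $\whA/\pi\whA=A/PA$.

We recall the basic facts on unramified extensions \cite[Chap. I, \S6; Chap. III, \S\S3, 5]{Serre}. For each $d\geq1$, the field $\whK$ has an unramified extension $L$ of degree $d$, unique up to isomorphism, and $L/\whK$ is Galois. Its valuation ring $T$ has uniformizer $\pi$, and $T\cong\whD[Y]/(h)$ for every monic $h$ of degree $d$ that is irreducible modulo $\pi$. The different is trivial, which means that every $\whD$-linear map $T\to\whD$ is $z\mapsto\Tr_{L/\whK}(cz)$ for some $c\in T$.

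\begin{Lem}\label{lifting}
If $A/PA\cong M_n(\F_q)^t$, then $\whA\cong M_n(T)^t$ as $\whD$-algebras, where $T$ is the valuation ring of the unramified extension of $\whK$ of degree $d=[\F_q:k]$.
\end{Lem}
\begin{proof}
For $1\leq i\leq t$, let $x_i\in\whA$ reduce to the matrix unit $E_{11}$ of the $i$th summand. Every $\whA/\pi^j\whA$ is finite, so the powers $x_i^{m!}$ converge to an idempotent $e_i$ with the same reduction.

The ring $T_i=e_i\whA e_i$ is a direct summand of the $\whD$-module $\whA$. Hence it is free, and $T_i/\pi T_i\cong\F_q$. Let $\theta\in T_i$ lift a generator of this field over $k$. By Nakayama's Lemma, $e_i,\theta,\ldots,\theta^{d-1}$ is a basis of $T_i$. So $T_i\cong\whD[Y]/(h)$ with $h$ monic of degree $d$ and irreducible modulo $\pi$; that is, $T_i\cong T$.

The right $T_i$-module $V_i=\whA e_i$ is finitely generated and has no $\pi$-torsion, so it is free. Its reduction $V_i/\pi V_i$ is the first column $\F_q^n$ of the $i$th summand, so its rank is $n$. Left multiplication defines a homomorphism
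\[
\whA\to\bigoplus_{i=1}^t\End_{T_i}(V_i)\cong M_n(T)^t.
\]
Modulo $\pi$, this is the isomorphism given by the action of each summand $M_n(\F_q)$ on its first column. Both sides are free of finite rank over $\whD$, so the map is itself an isomorphism.
\end{proof}

\begin{Def}
A $D$-linear map $\varphi:A\to A$ is \emph{admissible} if $f^\varphi\in\Int(A)$ for all $f\in\Int(A)$.
\end{Def}

Sums, differences, and composites of admissible maps are admissible. Lemma \ref{criterion} says that $A$ is $\Int_K$-decomposable exactly when all linear forms are admissible.

\begin{Lem}\label{admissible}
The following maps are admissible:
\begin{enumerate}[(1)]
\item left multiplication by any $a\in A$;
\item any $D$-algebra automorphism $\sigma$ of $A$;
\item right multiplication by any element of the subring generated by the units of $A$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (1) and (2), note that $(af)(x)=af(x)$ and $f^\sigma(x)=\sigma(f(\sigma^{-1}(x)))$. For (3) it is enough to treat a unit $u$, and $xu=u(u^{-1}xu)$ reduces this case to (1) and (2).
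\end{proof}

The definition and the lemma apply equally to the $\whD$-algebra $\whA$, with $\Int(\whA)\subseteq\whB[X]$.

\begin{Prop}\label{trace}
Let $\whA=M_n(T)^t$, where $T$ is the valuation ring of a finite unramified extension $L$ of $\whK$. Then every linear form $\whA\to\whD$ is admissible.
\end{Prop}
\begin{proof}
View $\whA$ as $M_n(T^t)$. Its matrix units $E_{ij}$ lie in the subring generated by the units. Indeed, $E_{11}=1$ if $n=1$, and for $i\neq j$ we have $E_{ij}=(1+E_{ij})-1$ and $E_{ii}=E_{ij}E_{ji}$.

The group $G=\Gal(L/\whK)\times\Z/t\Z$ acts on $T^t$, the first factor diagonally and the second by cyclic shifts. It therefore acts entrywise on $\whA$ by $\whD$-algebra automorphisms. By Lemma \ref{admissible}, the map
\[
\tau(x)=\sum_{\sigma\in G}\sigma\Big(\sum_{i,j}E_{ij}\,x\,E_{ji}\Big)
\]
is admissible, and so is $x\mapsto\tau(ax)$ for every $a\in\whA$.

The inner sum is the scalar matrix $\tr(x)$. Summing over $G$ sends $(z_1,\ldots,z_t)\in T^t$ to $\sum_l\Tr_{L/\whK}(z_l)\in\whD$. So, if $x^{(l)}_{ij}\in T$ denotes the $(i,j)$ entry of the $l$th component of $x$, then
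\[
\tau(ax)=\sum_{l,i,j}\Tr_{L/\whK}\big(a^{(l)}_{ji}\,x^{(l)}_{ij}\big).
\]
Since the different is trivial, every linear form on $\whA$ has this shape for a suitable $a$.
\end{proof}

We can now prove \cite[Thms. 2.10, 3.6]{PW}, which include \cite[Thm. 6.1]{Wer}. The cancellation property appears as one more equivalent condition.

\begin{Thm}\label{main}
Let $D$ be a Dedekind domain with finite residue rings, and let $A$ be a $D$-algebra of finite type with standard assumptions. The following are equivalent, where $n$, $t$, $q$, and $T$ may depend on $P$.
\begin{enumerate}[(1)]
\item $A$ is $\Int_K$-decomposable.
\item For every prime $P$, the $D/P$-algebra $A/PA$ has the cancellation property.
\item For every prime $P$, $A/PA\cong M_n(\F_q)^t$ for some $n,t\geq1$ and some finite field $\F_q$.
\item For every prime $P$, $\whA_P\cong M_n(T)^t$ as $\whD_P$-algebras for some $n,t\geq1$, where $T$ is the valuation ring of a finite unramified extension of $\whK_P$.
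\end{enumerate}
\end{Thm}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are Lemma \ref{cancellation}, Proposition \ref{finite}, and Lemma \ref{lifting}.

$(4)\Rightarrow(1)$ Let $f\in\Int(A)$, let $\lambda$ be a linear form on $A$, and let $x\in A$. By Lemma \ref{criterion}, we must show that the element $y=f^\lambda(x)$ of $B$ lies in $A$.

Let $P$ be any prime. The function $f$ is continuous on $\whB_P$, and $\whA_P$ is the closure of $A$ there, so $f\in\Int(\whA_P)$. Applying Proposition \ref{trace} to the $\whD_P$-linear extension of $\lambda$ gives $y\in\whA_P$. Hence each coordinate $\lambda_i(y)\in K$ in \eqref{dual basis} lies in $\whD_P$ for all $P$, and therefore in $D$. So $y\in A$.
\end{proof}

\section{Maximal Orders and Number Fields}\label{order section}

It remains to express condition (4) of Theorem \ref{main} in terms of $B$. The algebra $B$ is \emph{separable} if it is semisimple and the centers of its simple components are separable over $K$. A \emph{$D$-order} in $B$ is a $D$-subalgebra of finite type that spans $B$ over $K$; thus $A$ is one. A central simple algebra $C$ over a field $F$ has \emph{degree} $n$ if $[C:F]=n^2$. It is then \emph{unramified} at a finite place $Q$ of $F$ if $C\otimes_F\whF_Q\cong M_n(\whF_Q)$. As in \cite{PW}, calling an extension of number fields unramified imposes no condition at the infinite places.

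We use the following textbook results.
\begin{enumerate}[(F1)]
\item If $B\otimes_K K'$ is separable over a field extension $K'$ of $K$, then $B$ is separable over $K$ \cite[\S10.6]{Pierce}.
\item If $B$ is separable, then $A$ is a maximal order in $B$ if and only if $\whA_P$ is a maximal order in $\whB_P$ for all $P$ \cite[Cor. 11.2, Thm. 11.5]{Reiner}.
\item If $L/\whK_P$ is finite and separable with valuation ring $T$, then the maximal $\whD_P$-orders in $M_n(L)^t$ are exactly the conjugates of $M_n(T)^t$ \cite[Thms. 10.5, 17.3]{Reiner}.
\item If $F/K$ is finite and separable, then $F\otimes_K\whK_P\cong\bigoplus_{Q\mid P}\whF_Q$ \cite[Prop. II.8.3]{Neu}.
\item The zeta function $\zeta_F(s)=\prod_Q(1-N(Q)^{-s})^{-1}$ of a number field $F$ has a simple pole at $s=1$ \cite[Chap. VII, \S5]{Neu}.
\end{enumerate}

\subsection{Local case}

When $D$ is a discrete valuation ring, the next statement is \cite[Thm. 4.2]{PW}. It costs nothing to prove it for all our domains $D$.

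\begin{Thm}\label{local}
$A$ is $\Int_K$-decomposable if and only if $B$ is separable, $A$ is a maximal order in $B$, and the following holds for every prime $P$. There are $n\geq1$ and a finite unramified extension $L_P$ of $\whK_P$ such that, for each simple component $B_i$ of $B$, with center $F_i$, and each place $Q$ of $F_i$ above $P$:
\begin{enumerate}[(i)]
\item the completion $\whF_{i,Q}$ is isomorphic to $L_P$ over $\whK_P$;
\item $B_i\otimes_{F_i}\whF_{i,Q}\cong M_n(\whF_{i,Q})$.
\end{enumerate}
\end{Thm}
\begin{proof}
Condition (4) of Theorem \ref{main} gives, for every $P$,
\begin{equation}\label{completed B}
\whB_P\cong M_n(L_P)^t\quad\text{for some $n,t$ and some finite unramified }L_P/\whK_P,
\end{equation}
which makes $B$ separable by (F1). So we may assume in both directions that $B$ is separable. By (F2) and (F3), condition (4) then holds if and only if $A$ is maximal and \eqref{completed B} holds for every $P$. By (F4),
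\[
\whB_P\cong\bigoplus_i\bigoplus_{Q\mid P}B_i\otimes_{F_i}\whF_{i,Q},
\]
where the summand indexed by $(i,Q)$ is simple with center $\whF_{i,Q}$. Simple components are unique, so \eqref{completed B} says that each summand is isomorphic to $M_n(L_P)$. This is (i) and (ii).
\end{proof}

\subsection{Global case}

In this subsection $K$ is a number field and $D$ is its ring of integers. One lemma shows both that the centers $F_i$ coincide and that they are Galois over $K$.

\begin{Lem}\label{zeta}
Let $F$ and $F'$ be finite extensions of $K$, possibly equal. Suppose that for every prime $P$, all completions of $F$ and $F'$ above $P$ are $\whK_P$-isomorphic to one Galois extension $L_P$ of $\whK_P$. Then $F\cong F'$ over $K$, and $F/K$ is Galois.
\end{Lem}
\begin{proof}
Write $F'=K[Y]/(h)$, and let $E$ be a splitting field of $h$ over $F$. By (F4), each irreducible factor of $h$ over $\whK_P$ has a root in $L_P$, and so it splits in $L_P$. Thus $h$ splits in the completion of $F$ at every finite place; that is, every prime of $F$ splits completely in $E$. Comparing Euler products gives $\zeta_E=\zeta_F^{[E:F]}$, and (F5) forces $E=F$.

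So $F$ contains a normal closure of $F'/K$. By symmetry $[F:K]=[F':K]$, and hence $F$ equals that normal closure and is isomorphic to $F'$.
\end{proof}

We arrive at \cite[Thm. 4.10]{PW}.

\begin{Thm}\label{global}
Let $D$ be the ring of integers of a number field $K$, let $A$ be a $D$-algebra of finite type with standard assumptions, and let $B=K\otimes_D A$. Then $A$ is $\Int_K$-decomposable if and only if $B$ is separable, $A$ is a maximal order in $B$, and the simple components $B_1,\ldots,B_r$ of $B$ satisfy these conditions:
\begin{enumerate}[(i)]
\item their centers are all $K$-isomorphic to one field $F$;
\item the finite extension $F/K$ is Galois and unramified;
\item every $B_i$ is unramified at every finite place of $F$;
\item all the $B_i$ have the same degree over $F$.
\end{enumerate}
\end{Thm}
\begin{proof}
$(\Rightarrow)$ By Theorem \ref{local}, $B$ is separable and $A$ is maximal. The fields $L_P$ of that theorem are unramified, hence Galois, over $\whK_P$. So Theorem \ref{local}(i) and Lemma \ref{zeta}, applied to each pair of centers, give (i) and (ii). Theorem \ref{local}(ii) gives (iii). Applied at any one prime $P$, it also shows that $[B_i:F]=n^2$ for all $i$, which is (iv).

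$(\Leftarrow)$ Fix $P$. The group $\Gal(F/K)$ permutes the places above $P$ transitively, so the completions of $F$ at these places are all $\whK_P$-isomorphic to one field $L_P$. By (ii), $L_P/\whK_P$ is unramified. Together with (i), this gives Theorem \ref{local}(i), while (iii) and (iv) give Theorem \ref{local}(ii). Hence $A$ is $\Int_K$-decomposable.
\end{proof}

The ring of integers of a number field is its maximal order, so taking $B$ to be a field recovers \cite[Cor. 4.11(1)]{PW}.

\begin{Cor}
The ring of integers of a finite extension $F$ of $K$ is $\Int_K$-decomposable if and only if $F/K$ is Galois and unramified.
\end{Cor}

\end{document}
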